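# A short proof of low regularity well-posedness for the Chern–Simons–Dirac and Chern–Simons–Higgs equations in the Lorenz gauge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huh and Oh proved local well-posedness in the Lorenz gauge for the Chern–Simons–Dirac system in $H^{1/4+\epsilon}$ and for the Chern–Simons–Higgs system in $H^{3/4+\epsilon}$. We reprove both theorems without $X^{s,b}$ spaces and without quoting any space-time estimate. The main tools are the Cauchy–Schwarz inequality and the formula for the Poisson kernel. For the Dirac system no dyadic decomposition is needed.

## 1. Introduction

Let $A=(A_0,\mathbf A)$ be a real potential on $\mathbb R^{1+2}$, with signature $(+,-,-)$, and let $D_\mu=\partial_\mu-iA_\mu$. The Chern–Simons equations $F_{\mu\nu}=\epsilon_{\mu\nu\lambda}J^\lambda$ with current $J=(J^0,\mathbf J)$ read
$$\operatorname{curl}\mathbf A=J^0,\qquad \partial_t\mathbf A-\nabla A_0=(J^2,-J^1).\tag{1}$$
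The Lorenz condition is
$$\partial_tA_0=\operatorname{div}\mathbf A.\tag{2}$$
The Dirac and Higgs systems couple (1), respectively, to
$$\alpha^\mu D_\mu\psi=-im\beta\psi,\qquad J^\mu=-\tfrac2\kappa\,\psi^\dagger\alpha^\mu\psi,\tag{CSD}$$
$$D^\mu D_\mu\phi=0,\qquad J^\mu=\tfrac2\kappa\operatorname{Im}(\bar\phi D^\mu\phi).\tag{CSH}$$
Here $\psi$ is $\mathbb C^2$-valued, $\phi$ is complex, $m\ge0$ and $\kappa>0$. The matrix $\alpha^0$ is the identity, and $\alpha^1,\alpha^2,\beta$ are the three Pauli matrices.

Throughout, $\frac14<s<\frac12$. We write $CH^r$, $L^1H^r$, and so on, for spaces over the time interval $[-T,T]$, where $T\le1$.

**Theorem 1.** *Let $a_\mu\in\dot H^s$ be real and $\psi_0\in H^s$, with $\operatorname{curl}\mathbf a=-\frac2\kappa|\psi_0|^2$. For some $T>0$ depending only on $s,m,\kappa$ and the norms of the data, the system (1), (2), (CSD) has a solution with $(A,\psi)(0)=(a,\psi_0)$ and*
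$$A-a\in CH^s,\qquad\psi\in CH^s.$$

**Theorem 2.** *Let $a_\mu\in\dot H^s$ be real and $(\phi_0,\phi_1)\in H^{s+1/2}\times H^{s-1/2}$, with $\operatorname{curl}\mathbf a=\frac2\kappa\operatorname{Im}\big(\bar\phi_0(\phi_1-ia_0\phi_0)\big)$. For some $T>0$ depending only on $s,\kappa$ and the norms of the data, the system (1), (2), (CSH) has a solution with $(A,\phi,\partial_t\phi)(0)=(a,\phi_0,\phi_1)$ and*
$$A-a\in CH^s,\qquad\phi\in CH^{s+1/2}\cap C^1H^{s-1/2}.$$

Taking $a\in H^s$ gives Theorems 1.1 and 1.2 of Huh and Oh [HO]. Uniqueness, continuous dependence and persistence of regularity, which [HO] mentions in a remark, are proved in Section 6.

There is a reason to allow $a\in\dot H^s$. If $\mathbf a\in L^2$, the Dirac constraint gives $|\xi|^{-1}\widehat{|\psi_0|^2}\in L^2(\mathbb R^2)$. The function $\widehat{|\psi_0|^2}$ is continuous, so it must vanish at the origin, and this forces $\psi_0=0$. With $a\in\dot H^s$, every $\psi_0\in H^s$ is admissible.

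### Known proofs

Huh and Oh improved results of Huh [H] and of Selberg and Tesfahun [ST]. They iterate in $X^{s,b}$ spaces and identify several null forms. They then reduce to lists of product estimates, which are checked against the general theorem of D'Ancona, Foschi and Selberg [DFS2]. Okamoto [Ok] treated the Dirac system independently, also using null structure and such product estimates. Cho and Hong [CH] reached the endpoint space $B^{1/4}_{2,1}$, which we do not consider, using bilinear estimates localized near the light cone.

Shorter proofs are known in the *Coulomb* gauge. Bournaveas, Candy and Machihara [BCM] (Dirac) and Oh [Oh] (Higgs) use the refined Strichartz estimates of Klainerman and Tataru [KT] together with Littlewood–Paley theory. Pecher [P] (Dirac) uses [DFS2]. These results do not give the regularity of the Lorenz potential.

### What is new

The exponent $1/4$ is not new. Our contribution is the proof, which has three ingredients.

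1. We work with the gauge-invariant norm
$$\|f\|_K^2=\sup_{q\in\mathbb R^2}\int\frac{|f(x)|^2}{|x-q|}\,dx.$$
It controls the Coulomb-gauge Dirac nonlinearity at each fixed time, by Cauchy–Schwarz (Lemma 3).
2. Free waves with $H^s$ data lie in $L^2_tK$. This follows from the Poisson kernel formula and the same Cauchy–Schwarz inequality (Lemma 4). Lemmas 3 and 4 replace both [KT] and the paraproduct estimate in [BCM].
3. We pass to the Lorenz gauge after solving the nonlinear problem. This requires one linear half-wave equation (Lemma 5) and one bilinear estimate, again proved by Cauchy–Schwarz (Lemma 6). Null structure enters only here, and it plays no part in the iteration.

Several ideas are borrowed. The iteration space is that of [BCM], and the use of $D_0\phi$ as an unknown is from [Oh]. The cancellation between Dirac projections is as in [DFS1], and the inequality between angle and resonance in Lemma 6 is classical. The norm $K$ is modelled on the global Kato norm [RS]. For other weighted $L^2$ estimates for waves, see [KS].

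### Standard facts used

Besides Sobolev embedding and interpolation, we use three fixed-time facts on $\mathbb R^2$ (see [BCD, Chapters 1–2]). With $\delta_yf=f(\cdot+y)-f$,
$$\|f\|_{\dot H^r}^2=c_r\int\|\delta_yf\|_2^2\,|y|^{-2-2r}\,dy\qquad(0<r<1),\tag{3}$$
$$\|fg\|_{\dot H^{r+r'-1}}\lesssim\|f\|_{\dot H^r}\|g\|_{\dot H^{r'}}\qquad(r,r'<1,\ r+r'>0).\tag{4}$$
The third is Hardy's inequality $\|f\|_K\lesssim\|f\|_{\dot H^{1/2}}$, needed only for Theorem 2.

Equations hold in the sense of distributions, with products defined by (4). In particular, since $H^{s-1/2}=L^2+\dot H^{s-1/2}$ and $s>\frac14$,
$$\text{multiplication is continuous from }\dot H^s\times H^{s-1/2}\text{ to }\mathcal S'.\tag{5}$$

We put $\Lambda=1+|\nabla|$ and $G_j=\partial_j\Delta^{-1}$. Thus $G_j$ is convolution with $x_j/(2\pi|x|^2)$. Implicit constants do not depend on $T$.

## 2. Two estimates for the norm $K$

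For nonnegative functions, with $\Phi$ even,
$$\iint\Phi(x-y)\,f(x)u(x)\,g(y)v(y)\,dx\,dy\le\|\Phi*f^2\|_\infty^{1/2}\,\|\Phi*g^2\|_\infty^{1/2}\,\|u\|_2\|v\|_2.\tag{6}$$
This is Cauchy–Schwarz for $f(x)v(y)$ and $u(x)g(y)$, with respect to the measure $\Phi(x-y)\,dx\,dy$.

**Lemma 3.** *Let $\mathcal N=f_3\,G_j(f_1f_2)$. Then*
$$\|\mathcal N\|_2\le\|f_i\|_2\prod_{l\ne i}\|f_l\|_K\quad(i=1,2,3),\qquad\|\mathcal N\|_{H^s}\lesssim\sum_i\|f_i\|_{H^s}\prod_{l\ne i}\|f_l\|_K.$$

*Proof.* For $i=3$, use $\|G_j(f_1f_2)\|_\infty\le\|f_1\|_K\|f_2\|_K$. For $i=1$, pair $\mathcal N$ with $u\in L^2$ and apply (6) with $\Phi=|x|^{-1}$, $f=|f_3|$, $g=|f_2|$ and $v=|f_1|$. The case $i=2$ is symmetric.

Next, $\delta_y\mathcal N$ is a sum of three expressions of the same form. In each, one factor is $\delta_yf_i$ and the others are translates of the $f_l$. Put $\delta_yf_i$ in $L^2$, and use (3) and the translation invariance of $K$. ∎

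**Lemma 4.** *If $r>\frac14$, then $\|e^{\pm it|\nabla|}f\|_{L^2K}\lesssim T^{1/4}\|f\|_{H^r}$.*

*Proof.* Fix $0<\delta<\min(\frac12,2r-\frac12)$. For $z=\varepsilon+i\tau$ with $\varepsilon>0$, the operator $e^{-z|\nabla|}$ is convolution with the analytically continued Poisson kernel
$$\Phi_z(x)=\frac{z}{2\pi(z^2+|x|^2)^{3/2}}.$$
Let $\rho=|x|$. In $|z^2+\rho^2|=|z+i\rho|\,|z-i\rho|$, one factor is at least $\max(|z|,\rho)$, and the other is comparable to $\varepsilon+|\rho-|\tau||$. Hence
$$|\Phi_z(x)|\lesssim|\tau|^{\delta-1/2}\rho^{-\delta}\big(\varepsilon+|\rho-|\tau||\big)^{-3/2}.$$
If $\vartheta$ is the angle between $x$ and $q$, then $|x-q|$ is at least $|\rho-|q||$ and at least $\rho|\sin\vartheta|$. So $|x-q|\ge|\rho-|q||^\delta(\rho|\sin\vartheta|)^{1-\delta}$. In polar coordinates the powers of $\rho$ cancel, and we get
$$\int\frac{|\Phi_z(x)|}{|x-q|}\,dx\lesssim|\tau|^{\delta-1/2}\int_0^\infty\frac{d\rho}{(\varepsilon+|\rho-|\tau||)^{3/2}\,|\rho-|q||^\delta}\lesssim|\tau|^{\delta-1/2}\varepsilon^{-1/2-\delta}.\tag{7}$$
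For the last step, split the integral at $|\rho-|q||=\varepsilon$.

Now let $q(t)$ be any measurable function, and define $S:L^2_x\to L^2_{t,x}$ by
$$Sf=|x-q(t)|^{-1/2}e^{(\pm it-\varepsilon)|\nabla|}f.$$
The kernel of $SS^*$ is
$$|x-q(t)|^{-1/2}\,\Phi_{2\varepsilon\mp i(t-t')}(x-y)\,|y-q(t')|^{-1/2}.$$
By (6) and (7), for fixed $t,t'$ this defines an operator on $L^2_x$ of norm $\lesssim|t-t'|^{\delta-1/2}\varepsilon^{-1/2-\delta}$. Young's inequality in time gives $\|S\|^2\lesssim T^{1/2}\varepsilon^{-1/2-\delta}$, uniformly in $q(\cdot)$.

By Fatou's lemma the supremum defining $K$ may be taken over rational $q$. It is therefore approached by measurable choices $q(t)$, and
$$\|e^{\pm it|\nabla|}e^{-\varepsilon|\nabla|}f\|_{L^2K}\lesssim T^{1/4}\varepsilon^{-1/4-\delta/2}\|f\|_2.$$
Finally, apply Minkowski's inequality to
$$f=\frac1{\Gamma(r)}\int_0^\infty\varepsilon^{r-1}e^{-\varepsilon}\,e^{-\varepsilon|\nabla|}\Lambda^rf\,d\varepsilon.$$
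The resulting integral in $\varepsilon$ converges because $r>\frac14+\frac\delta2$. ∎

Let $Y^r_\pm\subset CH^r$ be the Banach space of functions
$$u(t)=e^{\pm it|\nabla|}\Big(u_0+\int_0^tF(t')\,dt'\Big),\qquad\|u\|_{Y^r_\pm}=\|u_0\|_{H^r}+\|F\|_{L^1H^r}.$$
Here $\|F\|_{L^1H^r}=\|(\partial_t\mp i|\nabla|)u\|_{L^1H^r}$. Complex conjugation exchanges $Y^r_+$ and $Y^r_-$. The formula exhibits $u$ as a *superposition of free waves, each cut off to a time interval*. So Lemma 4 and Minkowski's inequality give
$$\|u\|_{L^2K}\lesssim T^{1/4}\|u\|_{Y^s_\pm}.\tag{8}$$

## 3. The Dirac system in the Coulomb gauge

The Coulomb potential of a real current $J\in C\dot H^{s-1}$ is
$$B_0=G_2J^1-G_1J^2,\qquad\mathbf B=(-G_2J^0,\;G_1J^0).\tag{9}$$
Then $B\in C\dot H^s$ and $\operatorname{div}\mathbf B=0$. If $\partial_\mu J^\mu=0$, direct substitution shows that $B$ solves (1).

With the Dirac current inserted in (9), consider the cubic equation
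$$\alpha^\mu\partial_\mu\psi=F(\psi):=i(B_\mu\alpha^\mu-m\beta)\psi,\qquad\psi(0)\in H^s.\tag{10}$$
For a unit vector $\omega$, let $\Pi(\omega)=\frac12(1-\alpha\cdot\omega)$, where $\alpha=(\alpha^1,\alpha^2)$. This is an orthogonal projection. Write $\psi=\psi_++\psi_-$ with $\hat\psi_\pm=\Pi(\pm\xi/|\xi|)\hat\psi$. On $\psi_\pm$, the operator $\alpha^\mu\partial_\mu$ acts as $\partial_t\mp i|\nabla|$. Thus
$$\|\psi\|_Y:=\sum_\pm\|\psi_\pm\|_{Y^s_\pm}\simeq\|\psi(0)\|_{H^s}+\|\alpha^\mu\partial_\mu\psi\|_{L^1H^s}.$$
On the ball of radius $R$ in $Y$, Lemma 3 and (8) give
$$\|F(\psi)-F(\psi')\|_{L^1H^s}\lesssim(T^{1/2}R^2+mT)\,\|\psi-\psi'\|_Y.$$
Since $F(0)=0$, the contraction principle solves (10) in $Y$, for a time $T$ depending only on $\|\psi(0)\|_{H^s}$ and the fixed parameters.

By (4), $J\in C\dot H^{s-1}$. Since $\psi\in CL^2$ and $F\in L^1L^2$, mollifying in $x$ justifies the identity $\partial_\mu(\psi^\dagger\alpha^\mu\psi)=2\operatorname{Re}\psi^\dagger F$. Its right side vanishes because $B_\mu\alpha^\mu-m\beta$ is Hermitian. So $J$ is conserved, and $(B,\psi)$ solves (1) and (CSD).

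## 4. Passing to the Lorenz gauge

### The gauge function

Let $p=2/(1-s)>2$, so that $\dot H^s\subset L^p$. Let $\mathcal M$ be the algebra of functions $g\in L^\infty$ with $\nabla g\in L^p$. It contains $W^{1,p}$. Multiplication by $g\in\mathcal M$ is bounded on $L^2$, and it is bounded on $H^1$ because $H^1\subset L^{2/s}$. By interpolation and duality,
$$\|gf\|_{H^r}\lesssim(\|g\|_\infty+\|\nabla g\|_p)\,\|f\|_{H^r}\qquad(|r|\le1).\tag{11}$$
Given $a\in\dot H^s$, define the real Hölder continuous function $\chi_0$ by
$$\nabla\chi_0=\nabla\Delta^{-1}\operatorname{div}\mathbf a,\qquad\chi_0(0)=0.$$
Then $\|e^{\pm i\chi_0}\|_{\mathcal M}\lesssim1+\|a\|_{\dot H^s}$.

**Lemma 5.** *Let $J\in C\dot H^{s-1}$ be real and conserved, with Coulomb potential $B$. Let $a\in\dot H^s$ be real, with $\operatorname{curl}\mathbf a=J^0(0)$. Suppose that*
$$W(t):=\int_0^te^{-it'|\nabla|}\,|\nabla|^{-1}\operatorname{curl}\mathbf J(t')\,dt'\in C\dot H^s.\tag{12}$$
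*Then there is a real function $\chi$ with $\chi|_{t=0}=\chi_0$, $\partial_\mu\chi\in C\dot H^s$ and $e^{i\chi}\in C\mathcal M$, such that $A_\mu=B_\mu+\partial_\mu\chi$ satisfies (1), (2), $A(0)=a$ and $A-a\in CH^s$.*

*Proof.* Put
$$w=e^{it|\nabla|}\big(a_0-i|\nabla|^{-1}\operatorname{div}\mathbf a-iW\big)\in C\dot H^s.$$
Since $|\nabla|^{-1}\operatorname{curl}\mathbf J=|\nabla|B_0$, we have
$$\partial_tw=i|\nabla|(w-B_0).\tag{13}$$
Define $A_0=\operatorname{Re}w$ and $\chi=\chi_0+\int_0^t(A_0-B_0)\,dt'$. Then
$$\nabla\chi=\nabla|\nabla|^{-1}\operatorname{Im}w\in C\dot H^s.$$
Indeed, the two sides agree at $t=0$, and their time derivatives agree by the imaginary part of (13). The real part of (13) now gives
$$\partial_tA_0=-|\nabla|\operatorname{Im}w=\Delta\chi=\operatorname{div}\mathbf A,$$
which is (2). Equations (1) hold for $A$ because they hold for $B$. The constraint makes $\mathbf B(0)$ the divergence-free part of $\mathbf a$, so $A(0)=a$.

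By (1) and (2), $\partial_tA\in C\dot H^{s-1}$. Hence $A-a\in C(\dot H^{s-1}\cap\dot H^s)\subset CH^s$. Finally, $\chi-\chi_0\in CW^{1,p}$, so $e^{i\chi}\in C\mathcal M$. ∎

**Gauge covariance.** Multiplication by $e^{i\chi}$ carries solutions of the Dirac equation with potential $B$ to solutions with potential $A$, and $e^{-i\chi}$ does the reverse. This is clear for smooth gauge functions. Mollifying $\chi$ in space-time gives smooth $\chi_n$ with $\partial_\mu\chi_n\to\partial_\mu\chi$ in $\dot H^s$ and $e^{i\chi_n}\to e^{i\chi}$ in $\mathcal M$, locally uniformly in $t\in(-T,T)$. We pass to the limit using (11) and (5).

The same argument applies to the Higgs equation, written as $D_\mu\phi=v_\mu$, $D^\mu v_\mu=0$, with $\phi\in CH^{s+1/2}$ and $v_\mu\in CH^{s-1/2}$. Both currents are unchanged. For the Higgs current this is clear when $v_\mu\in L^2$, and it follows in general by density.

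### The bilinear estimate

It remains to prove (12). Fix signs $\pm_1,\pm_2$. For frequencies with $\xi_0+\xi_1+\xi_2=0$, put
$$\tau_0=-|\xi_0|,\quad\tau_1=\pm_1|\xi_1|,\quad\tau_2=\pm_2|\xi_2|,\qquad\omega_j=\xi_j/\tau_j,\qquad\theta=\max_{i,j}|\omega_i-\omega_j|.$$

**Lemma 6.** *Let $Q$ be a bilinear Fourier multiplier whose symbol satisfies $|b(\xi_1,\xi_2)|\lesssim\theta$. For every interval $I\subset[-T,T]$,*
$$\Big\|\int_Ie^{-it|\nabla|}Q(u_1,u_2)\,dt\Big\|_{H^s}\lesssim|I|^{1/4}\,\|u_1\|_{Y^s_{\pm_1}}\|u_2\|_{Y^s_{\pm_2}}.$$
*In particular, the integral from $0$ to $t$ belongs to $CH^s$.*

*Proof.* By superposition we may assume that $u_1,u_2$ are free waves, since the cutoffs only shorten $I$. Let $\ell=|I|$ and $\Omega=\tau_0+\tau_1+\tau_2$. Then $|\int_Ie^{it\Omega}dt|\lesssim\ell/(1+\ell|\Omega|)$. By Plancherel and duality, it suffices to show that for $f_j\ge0$,
$$\iint M\,f_0(\xi_0)f_1(\xi_1)f_2(\xi_2)\,d\xi_1d\xi_2\lesssim\ell^{1/4}\prod_j\|f_j\|_2,\qquad M=\frac{\langle\xi_0\rangle^s}{\langle\xi_1\rangle^s\langle\xi_2\rangle^s}\,\frac{\ell\theta}{1+\ell|\Omega|}.\tag{14}$$

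Let $\rho=\min_j|\xi_j|$. For distinct $i,j,k$, expanding $\tau_k^2=|\tau_i\omega_i+\tau_j\omega_j|^2$ gives
$$\tau_i\tau_j|\omega_i-\omega_j|^2=\Omega\,(\tau_i+\tau_j-\tau_k).$$
The last factor has modulus at most $4\max(|\tau_i|,|\tau_j|)$. Hence $|\Omega|\ge\rho\theta^2/4$. The first fraction in $M$ is $\lesssim\langle\rho\rangle^{-s}$, so
$$M^2\lesssim\frac{\ell^2\theta^2}{\langle\rho\rangle^{2s}(1+\ell\rho\theta^2)^2}\le\frac{\ell}{\rho\langle\rho\rangle^{2s}(1+\ell\rho\theta^2)}.$$

This bound is symmetric in the three indices, so we may restrict to the region where $\rho=|\xi_1|$. Use $\theta\ge|\omega_1-\omega_2|$ and polar coordinates for $\xi_1$. Over that region,
$$\sup_{\xi_2}\int M^2\,d\xi_1\lesssim\int_0^\infty\!\!\int_{-\pi}^{\pi}\frac{\ell\,d\vartheta\,d\rho}{\langle\rho\rangle^{2s}(1+\ell\rho\vartheta^2)}\lesssim\ell^{1/2}\int_0^\infty\frac{d\rho}{\rho^{1/2}\langle\rho\rangle^{2s}}\lesssim\ell^{1/2},$$
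because $s>\frac14$. Cauchy–Schwarz for $Mf_2$ and $f_0f_1$ gives (14). ∎

### Proof of Theorem 1

Solve (10) with $\psi(0)=e^{-i\chi_0}\psi_0$. By (11), the existence time depends only on the norms of $a$ and $\psi_0$. The constraint gives $\operatorname{curl}\mathbf a=J^0(0)$.

To check (12), split both factors of $\psi^\dagger\alpha\psi$ into half-waves. In the notation above, the Fourier transform of the second factor is fixed by left multiplication by $\Pi(\omega_2)$. The first factor $\psi_\pm^\dagger$ lies in $Y^s_\mp$. Its Fourier transform $\hat\psi_\pm(-\xi_1)^\dagger$ is fixed by right multiplication by $\Pi(\mp\xi_1/|\xi_1|)=\Pi(\omega_1)$. The output frequency $\xi_1+\xi_2$ has direction $\omega_0$. So, up to a constant, each piece of $|\nabla|^{-1}\operatorname{curl}\mathbf J$ has the matrix symbol
$$\Pi(\omega_1)\,(\alpha\cdot\omega_0^\perp)\,\Pi(\omega_2).$$
This vanishes when $\omega_0=\omega_1=\omega_2$, because $\alpha\cdot\omega^\perp$ anticommutes with $\alpha\cdot\omega$. It is Lipschitz in the $\omega_j$, so it is $O(\theta)$.

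Lemma 6, applied entrywise, gives (12). By Lemma 5, gauge covariance and (11), $(A,e^{i\chi}\psi)$ is the required solution. ∎

## 5. The Higgs system

The scheme is the same. Because the current now contains a derivative, we replace Lemma 3 by a product rule.

Put $\gamma=s+\frac12$ and fix $\sigma$ with $\frac12<\sigma<\gamma-\frac14$. Let $P_N$, $N=1,2,4,\dots$, be smooth inhomogeneous Littlewood–Paley projections, and write $f_N=P_Nf$. For $E=L^2$ or $E=K$, set
$$\|f\|_{E^r}^2=\sum_NN^{2r}\|f_N\|_E^2.$$
For $E=L^2$ this is the $H^r$ norm. Applying Lemma 4 with $r=\gamma-\sigma$ to each dyadic piece, and then superposing, gives
$$\|u\|_{L^2K^\sigma}\lesssim T^{1/4}\|u\|_{Y^\gamma_\pm}.\tag{15}$$
Convolution with an integrable kernel is bounded on $K$. Hence $\partial_j$ and $\Lambda$ map $K^\sigma$ to $K^{\sigma-1}$, and $(1-P_1)G_j$ maps $K^{\sigma-1}$ to $K^\sigma$.

**Lemma 7.** *For $-\frac12<r<0$ and $E=L^2$ or $K$,*
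$$\|f\|_\infty\lesssim\|f\|_{K^\sigma},\qquad\|fg\|_{E^r}\lesssim\|f\|_{K^\sigma}\|g\|_{E^r}.$$

*Proof.* The kernel $\varphi_N$ of $P_N$ satisfies $|\varphi_N|\lesssim N/|x|$ and $\|\varphi_N\|_1\lesssim1$. By Cauchy–Schwarz,
$$|P_N(fg)|^2\lesssim N\|f\|_K^2\;|\varphi_N|*|g|^2.$$
Integrating against $1$ or $|x-q|^{-1}$ gives $\|P_N(fg)\|_E\lesssim N^{1/2}\|f\|_K\|g\|_E$. Taking $g=1$ in the pointwise bound gives $\|f_N\|_\infty\lesssim N^{1/2}\|f_N\|_K$, and so $\sum_N\|f_N\|_\infty\lesssim\|f\|_{K^\sigma}$.

Now expand $fg=\sum P_N(f_{N_1}g_{N_2})$. The terms with $N_1\ll N_2$ have $N\sim N_2$ and are controlled by the $L^\infty$ bound. The other terms have $N,N_2\lesssim N_1$. They contribute at most a constant times
$$\|f\|_{K^\sigma}\|g\|_{E^r}\sum_{N_1}\ \sum_{N,N_2\lesssim N_1}N^{r+1/2}N_1^{-\sigma}N_2^{-r}.$$
The sum is $\lesssim\sum_{N_1}N_1^{1/2-\sigma}<\infty$. ∎

### Proof of Theorem 2

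**Step 1: the Coulomb system.** The unknowns are $\phi$ and $u=(\partial_t-iB_0)\phi$. Define, in this order,
$$J^0=\tfrac2\kappa\operatorname{Im}(\bar\phi u),\qquad\mathbf B\text{ by (9)},\qquad\mathbf J=-\tfrac2\kappa\big(\operatorname{Im}(\bar\phi\nabla\phi)-\mathbf B|\phi|^2\big),\qquad B_0\text{ by (9)}.$$
The Higgs equation with potential $B$ is
$$\partial_t\phi=u+F_1,\qquad\partial_tu=\Delta\phi+F_2,\tag{16}$$
where
$$F_1=iB_0\phi,\qquad F_2=iB_0u-2i\mathbf B\cdot\nabla\phi-|\mathbf B|^2\phi.$$
We take the data $(\phi,u)(0)=e^{-i\chi_0}(\phi_0,\phi_1-ia_0\phi_0)$. By (4), $a_0\phi_0\in L^2$. By (11), the data lie in $H^\gamma\times H^{\gamma-1}$. The constraint gives $\operatorname{curl}\mathbf a=J^0(0)$.

**Step 2: fixed-time bounds.** Let
$$h=\|\phi\|_{H^\gamma}+\|u\|_{H^{\gamma-1}},\qquad k=h+\|\phi\|_{K^\sigma}+\|u\|_{K^{\sigma-1}}.$$
Let $v$ stand for $u$ or $\partial_j\phi$, so that $v\in L^2+\dot H^{s-1/2}$. By (4), multiplication by $\phi$ or $\bar\phi$ maps $\dot H^r$ to $\dot H^{r'}$, with norm $\lesssim h$, whenever $r<1$, $r'>-1$ and $\frac12-s\le r-r'\le1$. Three successive applications give, for $j=1,2$,
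$$\|\bar\phi v\|_{\dot H^{s-1}\cap\dot H^{2s-1}}\lesssim h^2,\qquad\|B_j\phi\|_{H^{3s-1/2}}\lesssim h^3,\qquad\|B_j|\phi|^2\|_{\dot H^{s-1}\cap\dot H^{4s-1}}\lesssim h^4.\tag{17}$$
Note that $s<\frac12<2s$ and $3s-\frac12>s$.

Each $B_\mu$ is a linear combination of terms $\operatorname{Im}G_i(\bar\phi v)$ and $G_i(B_j|\phi|^2)$. For $U=G_i(\bar\phi v)$, (17) gives $\|U\|_{\dot H^{1/2}}\lesssim h^2$. Together with Hardy's inequality, this controls the low frequencies of $U$. Lemma 7 controls the rest:
$$\|U\|_{K^\sigma}\lesssim h^2+\|\bar\phi v\|_{K^{\sigma-1}}\lesssim k^2,\qquad\|U\|_{\dot H^\gamma}\lesssim h^2+\|\bar\phi v\|_{H^{\gamma-1}}\lesssim hk.$$
The terms $G_i(B_j|\phi|^2)$ are $O(h^4)$ in $\dot H^s\cap\dot H^{4s}$. This space embeds in $K^\sigma\cap\dot H^\gamma$ by Hardy's inequality, because $\gamma<\sigma+\frac12<4s$. Hence
$$\|B_\mu\|_{K^\sigma}\lesssim k^2+h^4,\qquad\|B_\mu\|_{\dot H^\gamma}\lesssim hk+h^4.$$

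By (3), Lemma 7 and (4), respectively,
$$\begin{aligned}
\|B_0\phi\|_{H^\gamma}&\lesssim\|B_0\|_\infty\,h+\|B_0\|_{\dot H^\gamma}\|\phi\|_\infty,\\
\|B_\mu v\|_{H^{\gamma-1}}&\lesssim\|B_\mu\|_{K^\sigma}\,h,\\
\|B_j^2\phi\|_{H^{\gamma-1}}&\lesssim\|B_j\|_{\dot H^{1/2}}\|B_j\phi\|_{\dot H^s}\lesssim h^5.
\end{aligned}$$
Since $h\le k$, we conclude that
$$\|F_1\|_{H^\gamma}+\|F_2\|_{H^{\gamma-1}}\lesssim(h+h^3)k^2.\tag{18}$$
All these estimates are multilinear, with at most two factors measured by $k$. They therefore apply to differences as well.

**Step 3: iteration.** Put $\phi_\pm=\frac12(\phi\mp i\Lambda^{-1}u)$, so that $\phi=\phi_++\phi_-$ and $u=i\Lambda(\phi_+-\phi_-)$. Then (16) becomes
$$2(\partial_t\mp i|\nabla|)\phi_\pm=\Lambda^{-1}(u\mp i|\nabla|\phi)+F_1\mp i\Lambda^{-1}F_2.$$
By (15) and (18), the right side maps the ball of radius $R$ in $Y^\gamma_+\times Y^\gamma_-$ into $L^1H^\gamma$, with Lipschitz constant $\lesssim T+T^{1/2}(R^2+R^4)$. The contraction principle gives a solution, for a time depending only on the norms of the data.

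By (17), $J\in C\dot H^{s-1}$. Mollifying (16) in $x$ gives
$$\partial_t\operatorname{Im}(\bar\phi u)-\operatorname{div}\operatorname{Im}(\bar\phi\nabla\phi)=\operatorname{Im}(\bar F_1u+\bar\phi F_2).$$
At each fixed time the right side equals $-\operatorname{div}(\mathbf B|\phi|^2)$. To see this, hold $B\in\dot H^{1/2}$ fixed. The identity is immediate for Schwartz $\phi,u$, since $\operatorname{div}\mathbf B=0$, and by (4) both sides are continuous in $(\phi,u)\in H^\gamma\times H^{\gamma-1}$. Thus $J$ is conserved.

**Step 4: the Lorenz gauge.** We check (12). The dual of Lemma 7 with $r=-s$ gives
$$\|\mathbf B|\phi|^2\|_{H^s}\lesssim k\,\|\mathbf B\phi\|_{H^s}\lesssim kh^3.$$
So this part of $\mathbf J$ lies in $L^1H^s$, and its contribution to $W$ lies in $CH^s$.

The rest of $\mathbf J$ is a sum of terms $u_1\nabla u_2$ with $u_j\in Y^\gamma_{\pm_j}$. The symbol of $|\nabla|^{-1}\operatorname{curl}(u_1\nabla u_2)$ is $-\omega_0^\perp\cdot\xi_2=\omega_0^\perp\cdot\xi_1$. We have
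$$|\omega_0^\perp\cdot\xi_j|=|\xi_j|\,|\omega_0^\perp\cdot(\omega_j-\omega_0)|\le\theta|\xi_j|,$$
so the symbol is at most $\theta|\xi_1|^{1/2}|\xi_2|^{1/2}$ in modulus. Lemma 6, applied to $|\nabla|^{1/2}u_j\in Y^s_{\pm_j}$, gives (12).

By Lemma 5 and gauge covariance, $(A,e^{i\chi}\phi)$ solves (1), (2) and (CSH). By (11) and (4),
$$e^{i\chi}\phi\in CH^\gamma,\qquad\partial_t(e^{i\chi}\phi)=e^{i\chi}u+iA_0e^{i\chi}\phi\in CH^{\gamma-1}.$$
Their values at $t=0$ are $\phi_0$ and $\phi_1$. ∎

## 6. Uniqueness, continuity and higher regularity

**Uniqueness.** Take any Lorenz-gauge solution with the regularity stated in Theorem 1 or 2. Its current lies in $C\dot H^{s-1}$ by (4), and it is conserved by (1). Define $B$ by (9). By (1) and (2), $\mathbf B$ is the divergence-free part of $\mathbf A$, and $w=A_0-i|\nabla|^{-1}\operatorname{div}\mathbf A$ solves (13). So (12) holds, and $A$ is exactly the potential constructed in Lemma 5.

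Multiplication by $e^{-i\chi}$ therefore gives a solution of (10) or (16) with the data used above. This Coulomb representative and $a$ determine the original solution. Hence, for both systems, the solution is unique among those whose Coulomb representative lies in the iteration space.

For the Dirac system, uniqueness holds under the weaker, gauge-invariant condition $\psi\in L^2K$. By the $L^2$ bound in Lemma 3, two such solutions of (10) with the same data satisfy
$$\|(\psi-\psi')(t)\|_2\lesssim\Big|\int_0^t\big(1+\|\psi\|_K^2+\|\psi'\|_K^2\big)\|\psi-\psi'\|_2\,dt'\Big|,$$
and Gronwall's inequality applies.

**Continuous dependence.** Suppose a sequence of data converges. Then $\nabla\chi_0$ converges in $L^p$, and $\chi_0$ converges locally uniformly. By dominated convergence the multipliers $e^{\pm i\chi_0}$ converge strongly on $H^1$. By (11) and density they converge strongly on $H^r$ for $|r|\le1$, uniformly on compact subsets. In particular the Coulomb data converge.

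The Coulomb solution, $B$, $W$ and $\chi-\chi_0\in CW^{1,p}$ are locally Lipschitz functions of $a$ and the Coulomb data. Writing $e^{i\chi}=e^{i\chi_0}e^{i(\chi-\chi_0)}$, we obtain convergence in the spaces of Theorems 1 and 2.

**Persistence of regularity.** Suppose that the derivatives of the data up to order $n$ lie in the same spaces as the data. The derivatives of $\chi_0$ of orders $1,\dots,n$ then lie in $W^{1,p}\subset\mathcal M$. By (11) and the Leibniz rule, the Coulomb data also have $n$ additional derivatives.

Our contractions are polynomial maps. So the Coulomb solution, $B$ and $W$ depend smoothly on the Coulomb data, and this dependence commutes with translations. Differentiating $n$ times in the translation parameter shows that they have $n$ additional spatial derivatives on the same time interval. The same then holds for $w$ and $\partial_\mu\chi$ and, by (11) again, for the Lorenz-gauge solution.

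## References

[BCD] H. Bahouri, J.-Y. Chemin, R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.

[BCM] N. Bournaveas, T. Candy, S. Machihara, A note on the Chern–Simons–Dirac equations in the Coulomb gauge, *Discrete Contin. Dyn. Syst.* 34 (2014), 2693–2701.

[CH] Y. Cho, S. Hong, Well-posedness in a critical space of Chern–Simons–Dirac system in the Lorenz gauge, arXiv:1912.06790.

[DFS1] P. D'Ancona, D. Foschi, S. Selberg, Null structure and almost optimal local regularity for the Dirac–Klein–Gordon system, *J. Eur. Math. Soc.* 9 (2007), 877–899.

[DFS2] P. D'Ancona, D. Foschi, S. Selberg, Product estimates for wave-Sobolev spaces in 2+1 and 1+1 dimensions, *Contemp. Math.* 526 (2010), 125–150.

[H] H. Huh, Cauchy problem for the fermion field equation coupled with the Chern–Simons gauge, *Lett. Math. Phys.* 79 (2007), 75–94.

[HO] H. Huh, S.-J. Oh, Low regularity solutions to the Chern–Simons–Dirac and the Chern–Simons–Higgs equations in the Lorenz gauge, arXiv:1209.3841.

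[KS] Y. Koh, I. Seo, On weighted $L^2$ estimates for solutions of the wave equation, arXiv:1312.7415.

[KT] S. Klainerman, D. Tataru, On the optimal local regularity for Yang–Mills equations in $\mathbb R^{4+1}$, *J. Amer. Math. Soc.* 12 (1999), 93–116.

[Oh] S.-J. Oh, Finite energy global well-posedness of the Chern–Simons–Higgs equations in the Coulomb gauge, arXiv:1310.3955.

[Ok] M. Okamoto, Well-posedness of the Cauchy problem for the Chern–Simons–Dirac system in two dimensions, *J. Hyperbolic Differ. Equ.* 10 (2013), 735–771.

[P] H. Pecher, A remark on low regularity solutions of the Chern–Simons–Dirac system, arXiv:1409.4588.

[RS] I. Rodnianski, W. Schlag, Time decay for solutions of Schrödinger equations with rough and time-dependent potentials, *Invent. Math.* 155 (2004), 451–513.

[ST] S. Selberg, A. Tesfahun, Global well-posedness of the Chern–Simons–Higgs equations with finite energy, *Discrete Contin. Dyn. Syst.* 33 (2013), 2531–2546.
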